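\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Best and Final Offers with Approximately Known Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gkatzelis, McAfee, and Paes Leme proved that sequential procurement auctions with best and final offers (BAFO) are efficient in every subgame perfect equilibrium, for any valuation, if the sellers know one another's costs exactly. They asked how much of this knowledge is needed. We give tight bounds for $n$ sellers who know the costs to within $\delta$, with values scaled to $[0,1]$. Our main result is that every BAFO auction, when run on a randomly shifted price grid, loses at most $2n\sqrt\delta$ in expected welfare. This holds for every valuation, for arbitrary beliefs, and in every equilibrium in which nobody sells below cost. For small $\delta$, no BAFO auction improves this guarantee by more than an absolute constant factor. The unmodified auctions are much more sensitive, even with independent priors. For fixed $n\ge3$, the worst-case loss of the Name-Your-BAFO auction is $\Theta(\delta^{1/a_n})$, where $a_n=\Theta(4^{n/5})$ is an explicit sequence. The descending auction can lose almost all of the welfare in every equilibrium, with two sellers and arbitrarily small $\delta$.
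\end{abstract}

\section{Introduction}

A buyer who assembles a system from the products of several suppliers usually faces substitutes and complements at once. Gkatzelis, McAfee, and Paes Leme~\cite{GMP} found a simple way to buy efficiently in such a market. The sellers commit, publicly and one at a time, to a best and final offer (BAFO), and the buyer takes her favorite bundle at the resulting prices. Each seller asks for as much as he can while leaving just enough for the sellers he depends on, and an efficient bundle wins.

To leave just enough, a seller must know the costs of the others exactly. Suppliers in one industry may have good estimates of each other's costs, but hardly exact ones, and a one-cent error can destroy the whole purchase. The last open question of~\cite{GMP} asks what the sellers must know for the outcome to be approximately efficient. We answer it for the case in which each cost is known up to a small additive error.

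\subsection{Our Results}

We scale the buyer's valuation to $[0,1]$ and make no structural assumption about it. The sellers know that each cost lies in a certain interval of length $\delta$, and the buyer does not know these intervals. The setting of~\cite{GMP} is the case $\delta=0$. We consider both of their formats: the Name-Your-BAFO auction, in which each seller bids once, and the descending auction, in which a seller repeatedly either accepts a lower price or freezes.

\paragraph{The original auctions.}
Let $a_n$ be the largest product $j_1\cdots j_k$ of positive integers with $\sum_i(j_i+1)\le n$, the empty product being $1$. Then $a_2,\dots,a_{10}$ are $1,2,3,4,5,6,9,12,16$. Since $j\le4^{(j+1)/5}$ for every positive integer $j$, we have $4^{\lfloor n/5\rfloor}\le a_n\le4^{n/5}$. For $n\ge 3$ and independent costs, every perfect Bayesian equilibrium of the Name-Your-BAFO auction has expected loss $O(\delta^{1/a_n})$ (Theorem~\ref{thm:nyb}), and this exponent is attained (Theorem~\ref{thm:tight}). So the efficiency of this auction survives small errors, but the number of digits that the sellers must know is exponential in $n$. For the descending auction there is no such guarantee at all (Theorem~\ref{thm:desc}).

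\paragraph{An optimal remedy.}
Our main result is that one change repairs both formats. The buyer admits only prices from a grid of spacing $\sqrt\delta$ with a public random offset. With probability at least $1-n\sqrt\delta$, every equilibrium then loses at most $n\sqrt\delta$ (Theorem~\ref{thm:main}). This needs neither independence nor a common prior, and the sellers' beliefs may be wrong. In particular, $O(\log(n/\varepsilon))$ digits of each cost suffice for a loss of $\varepsilon$. We then show that, for small $\delta$, an expected loss of $\Omega(n\sqrt\delta)$ is unavoidable in this model, however the buyer chooses the admissible prices, the order of the sellers, and her randomization (Theorem~\ref{thm:lower}).

\subsection{Related Work}

The closest work is~\cite{GMP}, whose two efficiency theorems (Theorems 3.2 and 4.2 there) we extend. Our Lemma~\ref{lem:key} is an adaptation of their backward induction. With complete information, Prat and Rustichini~\cite{PR} had earlier shown that all equilibria are efficient in a sequential version of the common agency game of Bernheim and Whinston~\cite{BW}. Babaioff, Nisan, and Paes Leme~\cite{BNP} study sellers who post prices simultaneously to a combinatorial buyer. Palazzotto and Cristi~\cite{PC} bound the Bayesian price of anarchy of sealed-bid procurement of a single item. We know of no earlier welfare bound for BAFO auctions under incomplete information.

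Aghion et al.~\cite{AFHKT} showed that subgame perfect implementation can break down under arbitrarily small perturbations of information, and Theorem~\ref{thm:desc} is in that spirit. Asking for guarantees under all beliefs follows Bergemann and Morris~\cite{BM}. The compounding of risk in Section~\ref{sec:nyb} resembles multiple marginalization in sequential price setting; see Hinnosaar~\cite{Hin}. Rounding to a randomly shifted grid so that nearby estimates agree is the consensus technique of Goldberg and Hartline~\cite{GH}. We apply it to the sellers' estimates of one another's costs.

\section{Preliminaries}

There is one buyer and a set $N=\{1,\dots,n\}$ of sellers with costs $c_i\in[0,1]$. The buyer has a public valuation $v:2^N\to[0,1]$ with $v(\emptyset)=0$. At prices $p$ she chooses the set $W(p)$ that maximizes $v(Q)-\sum_{i\in Q}p_i$, breaking ties by a fixed order on sets. A winner $i$ has utility $p_i-c_i$ and a loser has utility $0$. The \emph{welfare} of $Q$ is $v(Q)-\sum_{i\in Q}c_i$. The \emph{loss} is the optimal welfare minus the welfare of the winning set.

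\begin{lemma}[{\cite[Lemma 3.3]{GMP}}]\label{lem:choice}
If $p'_i\le p_i$ for $i\in W(p)$ and $p'_i\ge p_i$ for $i\notin W(p)$, then $W(p')=W(p)$.
\end{lemma}
Indeed, such a change raises the buyer's utility for $W(p)$ at least as much as for any other set.

\paragraph{BAFO auctions.}
Seller $i$ has a finite set $B_i\subset[0,\infty)$ of admissible prices with $\max B_i\ge1$. We write $\up{c_i}$ for the least price in $B_i$ that is at least $c_i$. His \emph{current price} $p_i$ starts at $\max B_i$. In each round the auction selects an unfrozen seller and shows him a \emph{menu} of his $k\ge1$ highest remaining prices; the seller and $k$ may depend on the history. He either \emph{freezes} at a price on the menu or, if lower prices remain, \emph{passes}. Passing deletes the menu and lowers $p_i$ to the highest remaining price. A seller with one remaining price counts as frozen. All moves are public. The auction may stop whenever every unfrozen seller is in $W(p)$, and the buyer then purchases $W(p)$ at the current prices.

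The \emph{Name-Your-BAFO auction} offers each seller all of $B_i$ at once. The \emph{descending auction} uses $k=1$ and approaches only sellers outside $W(p)$. A \emph{randomized} BAFO auction draws a BAFO auction at random and announces it before play begins.

\paragraph{Information and equilibrium.}
Each seller has finitely many types, and his type determines his cost. Costs are \emph{known to within $\delta$} if there are numbers $\ell_i\ge0$ such that all types of seller $i$ have costs in $[\ell_i,\ell_i+\delta]$. The auction does not depend on $\ell$ or on the types. At each node where he moves, each type holds a belief about the types of the others. In an \emph{equilibrium}, every type at every node randomizes only among moves that maximize his expected utility, given his belief and the continuation strategies. Beliefs are otherwise unrestricted. With one type per seller, this is a subgame perfect equilibrium.

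With \emph{independent costs}, types are drawn independently from commonly known priors. An equilibrium is then \emph{perfect Bayesian} if beliefs follow Bayes' rule where it applies and agree with the priors about sellers who have not yet moved.

\paragraph{Indifference.}
As in~\cite{GMP}, sellers prefer winning at cost to losing. We use this \emph{zero-profit convention} in the following form, unless stated otherwise: a seller does not make a move after which he is sure to lose if another move makes him sure to win at a price at least his cost.

An equilibrium is \emph{cautious} if, at every type profile, no winner is paid less than his cost. Its loss is then at most $1$. For any beliefs, backward induction produces a cautious equilibrium. Moves that take a seller's price below his cost cannot yield positive utility, so we discard them whenever he has another move, and among his best remaining moves we pick one that is most likely to win.

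\section{Name-Your-BAFO Auctions with Independent Costs}\label{sec:nyb}

We begin with the unmodified Name-Your-BAFO auction. In this section only, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $n$. A small example shows how uncertainty grows along the order of the sellers.

\subsection{Buying a Tripod in Auction}

Three sellers each own one leg of a tripod. The buyer values all three legs at $5000$ cents and any fewer at zero, and she buys when indifferent. Bids are in cents. The first two sellers have cost $0$. The third has cost $1$ with probability $0.01$, and cost $0$ otherwise.

Suppose that the first seller leaves $r\ge1$ cents for the other two. The second can earn $r-1$ for sure or $r$ with probability $0.99$, so he takes the risk whenever $r<100$. Safety therefore limits the first seller to $4900$, whereas leaving one cent earns him $0.99\cdot4999>4900$. The purchase fails with probability at least $0.01$, and one cent of uncertainty has cost about fifty cents of welfare.

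\subsection{Efficiency of Name-Your-BAFO Auctions}

With a general valuation, a seller can also bid high in the hope that his \emph{rivals} will fail in this way. The next theorem accounts for both kinds of gamble.

\begin{theorem}\label{thm:nyb}
Let $n\ge3$ and $0<\delta<1$. Suppose that costs are independent and known to within $\delta$, and that each $B_i$ meets every closed subinterval of $[0,1]$ of length $\delta$. For every valuation and every order of the sellers, adaptive or not, every perfect Bayesian equilibrium of the Name-Your-BAFO auction has expected loss $O(\delta^{1/a_n})$. This holds with or without the zero-profit convention.
\end{theorem}

Fix an equilibrium. We measure the inefficiency of each continuation game as follows.

\begin{definition}
At a node $s$, let $U_s(Q)$ be the buyer's utility for $Q$ when sellers who have bid are priced at their bids and every other seller $i$ is priced at $\ell_i$. The \emph{shortfall} is $L_s=\max_QU_s(Q)-U_s(W)$, where $W$ is the random winning set when play continues from $s$. For $t>0$, let $G_m(t)$ be the maximum of $\Pr[L_s\ge t]$ over nodes with $m$ sellers yet to bid, and let $e_m=\sup_{t>0}tG_m(t)$.
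\end{definition}

A seller can guarantee utility $0$, so any bid he makes below his cost wins with probability zero. Hence $U_s(W)$ is almost surely at least the buyer's final utility, and $0\le L_s\le1$. Also $G_0=0$, and the loss of the auction is at most $L_{\mathrm{root}}+n\delta$.

\begin{lemma}\label{lem:rec}
We have $G_1(t)=0$ for $t>2\delta$. If $m\ge2$, $t>4e_{m-1}$, and $\delta/t\le q\le1/2$, then
\[G_m(t)\le5\,G_{m-1}(qt)+16q.\]
\end{lemma}
\begin{proof}
Let $i$ move at a node $s$ with $m\ge1$ sellers left, and write $G=G_{m-1}$ and $e=e_{m-1}$. Let $A^+$ and $A^-$ be the maxima of $U_s$ over sets that contain $i$ and sets that do not, and let $M=A^+-A^-$. A bid $\ell_i+x$ leads to a node $s'$ where these maxima are $A^+-x$ and $A^-$. Thus:
\begin{itemize}
\item if $x\le M-r$ and $i$ loses, then $L_{s'}\ge r$;
\item if $x\ge M+r$ and $i$ wins, then $L_{s'}\ge r$.
\end{itemize}
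Fix a type of $i$ and one of his equilibrium bids $\ell_i+x$. Let $w$ be its winning probability and $u$ his expected utility. If $i$ wins, then almost surely $x\ge0$, so $U_s(W)=U_{s'}(W)+x$ and $\max U_s\le\max U_{s'}+x$. If he loses, then $U_s(W)=U_{s'}(W)$ and $\max U_s\le\max U_{s'}+\max(M,0)$. Therefore
\begin{equation}\label{eq:step}
L_s\le L_{s'}+\max(M,0)\cdot\mathbf 1[i\text{ loses}].
\end{equation}

Suppose that $M>0$. For every $r>0$ we have
\begin{equation}\label{eq:safe}
u\ge M-r-2\delta-MG(r).
\end{equation}
This is trivial if $M\le r+2\delta$. Otherwise, since $\ell_i+M\le1$, he can bid in $[\ell_i+M-r-\delta,\ \ell_i+M-r]$. Such a bid has profit at least $M-r-2\delta$ and wins with probability at least $1-G(r)$.

If $m=1$ and $M>2\delta$, then \eqref{eq:safe} gives $u>0$. The last bid determines the outcome, so $i$ wins. By \eqref{eq:step}, $L_s\le2\delta$ whenever $m=1$, which is the first claim.

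For $m\ge2$ and $M>2e$, we claim that
\begin{equation}\label{eq:lose}
1-w\le4(r+\delta)/M+4G(r).
\end{equation}
If $x\le M+r$, then $u\le Mw+r$, and \eqref{eq:lose} follows from \eqref{eq:safe}. If $x>M+r$, then $w\le G(x-M)\le G(r)$ and $(x-M)w\le e$. So $u\le xw\le MG(r)+M/2$. Together with \eqref{eq:safe}, this gives $1\le(2r+4\delta)/M+4G(r)$, and \eqref{eq:lose} holds again.

Finally, if $M<t/2$, then \eqref{eq:step} gives $\Pr[L_s\ge t]\le G(t/2)\le G(qt)$. If $M\ge t/2$, then $M>2e$, and \eqref{eq:step} and \eqref{eq:lose} with $r=qt\ge\delta$ give $\Pr[L_s\ge t]\le G(t)+16q+4G(qt)$. Averaging over types and bids completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nyb}]
We show by induction that $e_m\le E_m:=C_m\delta^{1/a_m}$ for constants $C_m\ge1$. We can take $E_0=\delta$ and $E_1=2\delta$. Let $m\ge2$ and $t>4E_{m-1}$. We claim that
\begin{equation}\label{eq:tail}
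G_m(t)\le5^mq,\qquad\text{where }q=\sum_{j=1}^{m-1}\left(\frac{5E_{m-1-j}}{t}\right)^{1/j}.
\end{equation}
This is trivial if $q>1/2$. Otherwise, note that $q^jt\ge5E_{m-1-j}\ge5\delta$ for $1\le j\le m-1$. So Lemma~\ref{lem:rec} applies to $G_{m-j}(q^jt)$ for each $j=0,\dots,m-2$, and $G_1(q^{m-1}t)=0$. Hence $G_m(t)\le16q(1+5+\dots+5^{m-2})\le5^mq$.

By definition, $a_{m-1}\le a_m$ and $j\,a_{m-1-j}\le a_m$. So $E_{m-1}$ and every $E_{m-1-j}^{1/j}$ are $O(\delta^{1/a_m})$. Since $G_m$ vanishes for $t>1$, \eqref{eq:tail} gives $e_m=O(\delta^{1/a_m})$, completing the induction.

Now $\E[L_{\mathrm{root}}]\le\int_0^1G_n(t)\,dt$. The range $t\le4E_{n-1}$ and the terms $j\ge2$ of \eqref{eq:tail} contribute $O(\delta^{1/a_n})$. The term $j=1$ contributes $O(\delta^{1/a_{n-2}}\log(1/\delta))$. This is also $O(\delta^{1/a_n})$, because $a_{n-2}<a_n$ for $n\ge3$.
\end{proof}

\subsection{Tightness of the Exponent}

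The exponent $1/a_n$ is exact in the setting of Theorem~\ref{thm:nyb}. Imposing the zero-profit convention and refining the prices can gain at most the effect of two sellers.

\begin{theorem}\label{thm:tight}
Fix $n$ and an order of the sellers, and let $\delta$ be sufficiently small. In each case below there are a monotone valuation, independent costs known to within $\delta$, and a perfect Bayesian equilibrium of the Name-Your-BAFO auction with the stated expected loss.
\begin{enumerate}
\item[(i)] If $n\ge2$, prices are the multiples of $\delta$, and the zero-profit convention is dropped, the loss is $\Omega(\delta^{1/a_n})$.
\item[(ii)] If $n\ge4$, prices are the multiples of $\delta/R$ for a positive integer $R$, and the convention holds, the loss is $\Omega(\delta^{1/a_{n-2}})$, uniformly in $R$.
\end{enumerate}
\end{theorem}

\paragraph{Two teams.}
Put $R=1$ in case (i). We measure money in units of $\delta/R$, so that bids are nonnegative integers. Sellers are placed in two teams $X$ and $Y$. A team member has cost $1/2$, and we write his bid as $1+m_i$, calling $m_i\ge-1$ his \emph{markup}. For integers $K$ and $\alpha$ chosen later, and $\xi=1/(4n)$, let
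\[\sigma_X(Q)=\alpha+\tfrac12+(K+1+\xi)|Q\cap X|,\qquad\sigma_Y(Q)=(K+1+\xi)|Q\cap Y|.\]
In case (i), $v=\max(\sigma_X,\sigma_Y)$, shifted so that $v(\emptyset)=0$. A team \emph{wins} if the buyer ends up using its function $\sigma$. The members of that team with markup at most $K$ then sell, and no other team member is paid anything.

The \emph{lead} of $X$ at a node is the integer
\[x=\alpha+\sum_{i\in X}\max(K-m_i,0)-\sum_{i\in Y}\max(K-m_i,0),\]
where $m_i=0$ for sellers yet to bid. The lead of $Y$ is $-1-x$. A markup $m\le K$ lowers the lead of the bidder's team by $m$. At the end, the buyer's best utility from $\sigma_X$ exceeds her best utility from $\sigma_Y$ by $x+1/2$, up to an error of at most $1/4$. So in case (i) a team wins exactly when its final lead is nonnegative.

A \emph{stage} is the set of nodes at which a given seller bids. An equilibrium of a continuation game is \emph{orderly} if the team with the nonnegative lead wins for sure.

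\begin{definition}
A stage is \emph{$(D,q)$-fragile} for team $T$ if the following holds. For every node of the stage where the lead of $T$ is in $\{0,\dots,D-1\}$, and every $\pi\in[0,q]$, the continuation game has an equilibrium in which $T$ loses with probability exactly $\pi$.
\end{definition}

\paragraph{The end of the order.}
We first build a stage that is $(R,1/4)$-fragile for $X$ and has an orderly equilibrium at each of its nodes.

In case (i), let the last seller be a member of $X$ with cost $1$ instead of $1/2$. At lead $0$ he is indifferent between winning with markup $0$ and losing with markup $1$, so he can lose with any probability. Bidding markup $\min(x,K)$ when $x\ge0$, and markup $0$ otherwise, is orderly.

In case (ii), the order ends with three sellers $d,u,z$ who belong to neither team. Their costs are $c_d=R$, $c_u=0$, and $c_z=R$ with probability $1/4$ and $c_z=0$ otherwise. Let $g(Q)=3R+\xi$ if $u,z\in Q$, let $g(Q)=3R$ if $d,z\in Q$ and $u\notin Q$, and let $g(Q)=0$ otherwise. The valuation, again shifted so that $v(\emptyset)=0$, is
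\[v=\max\{\sigma_X+g,\ \sigma_Y+g,\ \sigma_Y+R\}.\]
Whatever these three sellers do, $X$ wins if $x\ge R$ and $Y$ wins if $x<0$. If $0\le x<R$, then $X$ wins exactly when the buyer purchases $z$ together with the cheaper of $d$ and $u$, where ties favor $u$. She does so exactly when $b_z+\min(b_d,b_u)\le P:=2R+x$.

In that range, $z$ completes the purchase whenever he can do so without a loss. After any bid $b_d\ge1$, seller $u$ has positive expected utility from some bid at most $b_d$, and zero utility from higher bids. So $d$ never sells at a positive price, and all positive bids are optimal for him. If $b_d=R$, then $u$ bids $R$ and $X$ wins for sure, which is orderly. If $b_d=3R$, then $u$ compares $P-R$ for sure with $P$ with probability $3/4$. He chooses the latter, since $P<4R$, and $X$ loses with probability $1/4$. By mixing these two bids, $d$ produces any $\pi\in[0,1/4]$.

\paragraph{Earlier sellers.}
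Orderly equilibria extend to all earlier nodes. A team member with lead $r\ge0$ bids markup $\min(r,K)$, and one with a negative lead bids markup $0$. Fragility extends backward in two ways.

\begin{lemma}\label{lem:fragile}
Let $q\le1/4$, and suppose that the next stage is $(D,q)$-fragile for $T$.
\begin{enumerate}
\item[(a)] If the current bidder is in $T$ and $D/q$ is an integer at most $K$, then the current stage is $(D/q,q)$-fragile for $T$.
\item[(b)] If the current bidder is in the other team, $D=K$, and $qK$ is an integer, then the current stage is $(qK,1/4)$-fragile for his team.
\end{enumerate}
\end{lemma}
\begin{proof}
We may choose the continuation equilibrium separately after each bid. We choose an orderly one unless stated otherwise. Let $r\ge0$ be the lead of the bidder's team.

(a) Let $r<D/q$ and $\pi\le q$. After markup $r$, let $T$ lose with probability $\pi$. After markups that leave a lead in $\{1,\dots,D-1\}$, let $T$ lose with probability $q$. Markup $r$ yields $(r+\frac12)(1-\pi)\ge r+\frac12-D$. A markup that leaves a lead in $\{1,\dots,D-1\}$ has a lower price and no better chance. One that leaves a lead of at least $D$ yields at most $r+\frac12-D$. One above $r$ yields $0$. So markup $r$ is optimal.

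(b) Let $r<qK$. Markup $K$ gives $T$ the lead $K-1-r\in\{0,\dots,K-1\}$. After it, let $T$ lose with probability $(r+\frac12)/(K+\frac12)\le q$. Markups $r$ and $K$ then both yield $r+\frac12$, and all others yield less. By mixing these two, the bidder makes his team lose with any probability up to $1-q\ge1/4$.

In both parts the chosen bids have positive expected utility, so they obey the convention.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $a=j_1\cdots j_k$, with $k\ge1$, attain $a_n$ in case (i) and $a_{n-2}$ in case (ii). Let $H$ be the largest integer with $3n\delta H^a\le1$, so that $H\ge4$ for small $\delta$. Put $K=RH^a$ and $q_i=H^{-a/(j_1\cdots j_i)}$ for $0\le i\le k$. Then $q_0K=R$, $q_i^{j_i}=q_{i-1}$, and $q_k=1/H$.

We build the order backward, starting from the $(q_0K,1/4)$-fragile stage above. Given a $(q_{i-1}K,1/4)$-fragile stage, prepend $j_i$ members of the same team. By Lemma~\ref{lem:fragile}(a) with $q=q_i$, the result is $(K,q_i)$-fragile. If $i<k$, prepend one member of the other team, which gives a $(q_iK,1/4)$-fragile stage by part (b). We use $\sum_i(j_i+1)$ sellers in case (i) and two more in case (ii). Any remaining sellers are worthless to the buyer and bid first.

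The first team stage is $(K,1/H)$-fragile for some team $T$. Choose $\alpha$ so that its initial lead is $K-1$. There is then an equilibrium in which $T$ loses with probability $1/H$. The best welfare using $\sigma_T$ exceeds the best welfare using the other team's function by at least $K-2n-3R-3$, which is at least $K/2$ for small $\delta$. Also $v\le3nK$. In the original units, $v\le3n\delta H^a\le1$, and the expected loss is at least $\delta H^{a-1}/2=\Omega(\delta^{1/a})$.
\end{proof}

\section{BAFO Auctions on a Shifted Grid}\label{sec:grid}

The descending auction is more fragile still, because its sellers can race to freeze first. We show this and then give a modification that works for every BAFO auction.

\subsection{A Race to Freeze}

\begin{theorem}\label{thm:desc}
Let $1/\delta\ge3$ be an integer and $0<q<1$. Two sellers have independent costs, equal to $0$ with probability $q$ and to $\delta$ otherwise. The buyer has value $1$ for both items together and $0$ otherwise, and buys both when indifferent. Consider the descending auction with prices $\{0,\delta,\dots,1\}$ that alternates between the unfrozen sellers, starting with seller $1$. Trade is always efficient, but it occurs with probability at most $4q$ in every perfect Bayesian equilibrium.
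\end{theorem}
\begin{proof}
Call the types low and high. Once a seller has frozen at $p$, trade occurs exactly when the other's cost is at most $1-p$. So two high types trade only if each passes at price $1$. After two passes, seller $1$ freezes at $1-\delta$, which is his highest remaining price and guarantees trade. A high seller $2$ therefore earns nothing by passing.

Suppose that seller $1$ passes with positive probability, and that a high seller $2$ then passes with probability $\gamma>0$; otherwise two high types never trade. Freezing would earn this seller $1-\delta$ times the posterior probability that seller $1$ is low, so this posterior is zero. Thus a low seller $1$ always freezes at $1$ and earns $q$. Passing would earn him at least $(1-q)\gamma(1-\delta)$, so $(1-q)\gamma\le3q/2$. The probability of trade is at most $2q+(1-q)^2\gamma\le4q$.
\end{proof}

\subsection{Efficiency on a Shifted Grid}

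A BAFO auction is run on the \emph{shifted grid of spacing $\eta$} as follows. The buyer draws $\theta$ uniformly from $[0,\eta)$ and announces it. Every $B_i$ is $\{\theta,\theta+\eta,\theta+2\eta,\dots\}$, continued up to a price of at least $1$. The order and the menus are arbitrary.

\begin{theorem}\label{thm:main}
Let the valuation and the beliefs be arbitrary, and let costs be known to within $\delta$. Run any BAFO auction on the shifted grid of spacing $\eta$. With probability at least $1-n\delta/\eta$ over $\theta$, every equilibrium has loss at most $n\eta$ at every type profile. In particular, for $\eta=\sqrt\delta$, the expected loss in cautious equilibria is at most $2n\sqrt\delta$.
\end{theorem}

The point is that the allocation depends on the costs only through their roundings, whatever the sellers believe.

\begin{definition}
Suppose that all types of each seller $i$ have the same rounded cost $\up{c_i}$. At a node $s$ with current prices $p(s)$, let $\hat p_i(s)=p_i(s)$ if $i$ is frozen, and $\hat p_i(s)=\min\{p_i(s),\up{c_i}\}$ otherwise.
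\end{definition}

These are the conditional prices of~\cite{GMP}, with rounded costs and with a minimum added. The minimum is needed at nodes where a price has already fallen below cost.

\begin{lemma}\label{lem:key}
Suppose that all types of each seller have the same rounded cost. In every equilibrium of every BAFO auction, at every type profile, play from any node $s$ ends with the winning set $W(\hat p(s))$, and each winner $j$ is paid at least $\hat p_j(s)$.
\end{lemma}
\begin{proof}
At a leaf, $\hat p\le p$, with equality for all sellers outside $W(p)$, since they are frozen. Lemma~\ref{lem:choice} gives the claim.

Now let $i$ move at $s$, assume the claim for the children of $s$, and put $b=\hat p_i(s)$. A move changes only the $i$th coordinate of $\hat p$. By induction, the winning set after each move does not depend on the types, and so does not depend on the belief of $i$. The move that keeps $b$ available leaves $\hat p_i$ equal to $b$; call it \emph{neutral}. Call a move \emph{low} or \emph{high} if it makes $\hat p_i$ smaller or larger than $b$. After a low move, all remaining prices of $i$ are below $b\le\up{c_i}$, and hence below $c_i$.

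\textbf{Case 1: $i\notin W(\hat p(s))$.} By Lemma~\ref{lem:choice}, neutral and high moves lead to $W(\hat p(s))$ and give him utility $0$. So he makes a low move only if he loses after it. In that case, raising his price back to $b$ does not change the winning set, by Lemma~\ref{lem:choice}.

\textbf{Case 2: $i\in W(\hat p(s))$.} The neutral move wins for sure at a price of at least $b$. A low move also wins, by Lemma~\ref{lem:choice}, but at a price below $b$, so he does not make it. A high move exists only if $b=\up{c_i}\ge c_i$. By the zero-profit convention, he makes it only if he wins after it. In that case, lowering his price back to $b$ does not change the winning set.

In both cases the winning set is $W(\hat p(s))$, and the claim about payments follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The interval $[\ell_i,\ell_i+\delta)$ contains a grid point with probability at most $\delta/\eta$. If this happens for no $i$, then Lemma~\ref{lem:key} applies, and the winning set is $W=W(\up{c_1},\dots,\up{c_n})$. For every set $Q$,
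\[v(W)-\sum_{i\in W}c_i\ \ge\ v(W)-\sum_{i\in W}\up{c_i}\ \ge\ v(Q)-\sum_{i\in Q}\up{c_i}\ \ge\ v(Q)-\sum_{i\in Q}c_i-n\eta.\]
A cautious equilibrium never loses more than $1$, so its expected loss is at most $n\eta+n\delta/\eta$.
\end{proof}

\begin{remark}
When the costs are known and are admissible prices, Lemma~\ref{lem:key} gives exact efficiency. This recovers both efficiency theorems of~\cite{GMP}.
\end{remark}

\begin{remark}
For the Name-Your-BAFO auction, the sellers need not even share the intervals. Suppose only that, at every possible type profile, each seller's beliefs are supported on possible profiles whose costs are within $\delta$ of the actual ones. Each step of the induction in Lemma~\ref{lem:key} involves only the actual profile and those that the mover considers possible. There are $n$ steps, so it suffices that no grid point lies within $n\delta$ of an actual cost. The expected loss in cautious equilibria is thus at most $n\eta+2n^2\delta/\eta$, which is $O(n^{3/2}\sqrt\delta)$ for $\eta=\sqrt{n\delta}$.
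\end{remark}

\section{The Smallest Loss of Any BAFO Auction}\label{sec:lower}

One might hope to beat Theorem~\ref{thm:main} with uneven grids, different grids for different sellers, or an adaptive order. None of these helps by more than a constant factor, even for perfect complements.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa>0$ with the following property. Let $n\ge2$, let $\delta>0$ be small enough in terms of $n$, and let $v(N)=1$ and $v(Q)=0$ for $Q\ne N$. For every randomized BAFO auction there are types and beliefs, with costs known to within $\delta$, and a type profile at which the expected loss is at least $\kappa n\sqrt\delta$, whichever cautious equilibria are played.
\end{theorem}

We assume that the buyer purchases $N$ when its price is exactly $1$. In the opposite case the same proof works with the corresponding inequalities made strict.

\paragraph{Greedy play.}
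Fix a deterministic auction, let $\beta=1/(8n)$, and let $\ell\in(0,\beta]^n$. Call $\ell$ \emph{feasible} if $\sum_i\up{\ell_i}\le1$. For feasible $\ell$, the \emph{slack} at a node is
\[y=1-\sum_{j\text{ frozen}}p_j-\sum_{j\text{ unfrozen}}\up{\ell_j}.\]
The \emph{target} of an unfrozen seller $i$ is the largest price in $B_i$ that is at most $\up{\ell_i}+y$. In \emph{greedy play}, the mover freezes at his target if it is on the menu, and passes otherwise. The slack stays nonnegative and never increases, so a seller's target is never deleted. If the auction stops with unfrozen sellers, it buys $N$. Their current prices are then their targets, and we regard them as freezing there one by one. Let $z(\ell)$ be the final prices, so that $\sum_iz_i\le1$, and let $m_i=z_i-\ell_i$.

Let $\mathcal E$ be the event that $\ell$ is feasible and $m_i\ge\delta$ for all $i$.

\begin{lemma}\label{lem:greedy}
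Give each seller $i$ a low type with cost $\ell_i$ and a high type with cost $\ell_i+\delta$. Let every type always believe that all other sellers are low. In a cautious equilibrium, trade occurs at the all-high profile only if $\mathcal E$ holds.
\end{lemma}
\begin{proof}
Consider a play at this profile that ends in trade. Each final price is at least $\ell_i+\delta$, so $\ell$ is feasible, and it suffices to show that the play is greedy. Suppose that $i$ is the first to deviate. He cannot have frozen above his target, since the final prices would then sum to more than $1$. So his target was on the menu, and he either passed or froze lower. His final price is thus below his target and at least his cost.

Had he frozen at his target, he would have expected the rest of the game to be played by low types who believe that everyone is low. By Lemma~\ref{lem:key}, applied to the low types alone, that play ends in trade. Freezing at the target was therefore strictly better, a contradiction.
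\end{proof}

From now on $\ell$ is uniform in $(0,\beta]^n$. For $\lambda>0$ and feasible $\ell$, let $J_\lambda$ be the number of sellers $j$ with $m_j\le\lambda$ and $\ell_j\le\beta-\lambda$. We show that each such seller contributes $\delta/\lambda$ to the probability of failure, and then that there are many of them.

\begin{lemma}\label{lem:cells}
For every deterministic auction, $\Pr[\text{not }\mathcal E]\ge(\delta/\lambda)\,\E[J_\lambda\mathbf 1_{\mathcal E}]$.
\end{lemma}
\begin{proof}
Raising $\ell_j$ to any value up to $z_j(\ell)$ does not change greedy play. Indeed, at each node on the path, the mover's target does not rise, and it stays at least $z_i$ because $\sum_kz_k\le1$. So passes remain passes, and sellers freeze at the same prices.

Let $A_j$ be the event that $\mathcal E$ holds and $j$ is counted in $J_\lambda$. Let $F_j$ be the event that $\ell$ is feasible, $m_j<\delta$, and $m_i\ge\delta$ for all $i\ne j$. Fix all coordinates of $\ell$ except the $j$th, and group the values of $\ell_j$ by the outcome $z$. If a group meets $A_j$, then $z_j\le\beta$, and the group contains a point at most $z_j-\delta$. By the first paragraph, it then contains $(z_j-\delta,z_j]$, on which $F_j$ holds. The same group meets $A_j$ in a set of length at most $\lambda$. Hence $\Pr[F_j]\ge(\delta/\lambda)\Pr[A_j]$. The events $F_j$ are disjoint from each other and from $\mathcal E$, so summing over $j$ proves the lemma.
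\end{proof}

\begin{lemma}\label{lem:many}
There is an absolute constant $C$ such that the following holds for $n\ge2$ and $\varepsilon>0$ small enough in terms of $n$. Suppose that a randomized auction satisfies
\begin{equation}\label{eq:test}
\Pr\Big[\sum_i\up{c_i}>1\Big]\le\varepsilon/g\qquad\text{for all costs with }\sum_ic_i=1-g,\ g>0.
\end{equation}
Then, for $\lambda=C\varepsilon/n$, with probability at least $3/4$ over the auction and $\ell$, the vector $\ell$ is feasible and $J_\lambda\ge n/C$.
\end{lemma}
\begin{proof}
Let $n_0=20000$ and $C=10n_0^2$. For small $\varepsilon$, all $\ell_j$ are at most $\beta-\lambda$ with probability at least $0.99$. So we only need to count sellers with $m_j\le\lambda$.

\textbf{Step 1: the first seller to freeze takes most of the slack.} Let $g_1=10n\varepsilon$; we may assume that $g_1\le\beta/3$. For each $i$, apply \eqref{eq:test} to the vector obtained from $\ell$ by raising $\ell_i$ to $c_i=1-g_1-\sum_{j\ne i}\ell_j$. With probability at least $0.9$, we have $\up{c_i}+\sum_{j\ne i}\up{\ell_j}\le1$ for all $i$ at once. Then $\ell$ is feasible, and the first seller $i$ to freeze has $z_i\ge c_i$. All later slacks, and all $m_j$ with $j\ne i$, are therefore at most $g_1$. If $n<n_0$, then $g_1\le\lambda$ and we are done. Assume from now on that $n\ge n_0$.

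\textbf{Step 2: most price sets have no large gaps nearby.} Let $\mu=10^6\varepsilon/n$. Call $j$ \emph{regular} if $B_j$ meets every interval $(a,a+d)$ with $\mu\le d\le\beta/3$ and $\ell_j\le a\le\ell_j+2d$. Fix the auction, let $x$ be uniform in $[0,2\beta]^n$, and put $\pi_j=\Pr[\up{x_j}-x_j\ge\mu/2]$.

An interval witnessing that $j$ is irregular lies in a maximal open subinterval $I$ of $(0,2\beta)$ that misses $B_j$, and $|I|\ge\mu$. Each such $I$ accounts for values of $\ell_j$ of total length at most $3|I|$. On the other hand, every $x_j$ in the lower half of $I$ has $\up{x_j}-x_j\ge\mu/2$. So the irregular values of $\ell_j$ have total length at most $6\cdot2\beta\pi_j$, and $\Pr[j\text{ is irregular}]\le12\pi_j$.

Now apply \eqref{eq:test} with $g=100\varepsilon$ to the vector obtained from $x$ by raising $x_1$. It shows that
\[\sum_{j\ge2}(\up{x_j}-x_j)\le100\varepsilon\]
with probability at least $0.99$ over the auction and $x$. So with probability at least $0.98$, the auction is one for which this holds for at least half of all $x$. Fix such an auction, and let $Z$ count the $j\ge2$ with $\up{x_j}-x_j\ge\mu/2$. Then $Z\le n/5000$ with probability at least $1/2$. Since $Z$ is a sum of independent indicators, Chebyshev's inequality gives $\Pr[Z\le\E Z/2]\le4/\E Z$. Hence
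\[\sum_{j\ge2}\pi_j=\E Z\le\max(8,n/2500)=n/2500.\]
By Markov's inequality, at most $n/4$ of the sellers $j\ge2$ are irregular, except with probability $0.02$.

\textbf{Step 3: counting.} A regular seller $j$ has $\up{\ell_j}<\ell_j+\mu$. Suppose that he is not the first to freeze, and that he freezes at slack $y\le g_1$. If $y<2\mu$, then $m_j<3\mu\le\lambda$. If $y\ge2\mu$, then regularity with $d=y/2$ and $a=\up{\ell_j}+d$ shows that his target exceeds $\up{\ell_j}+y/2$. The slack then drops by more than half. Since $g_1/(2\mu)\le n^2$, this happens at most $1+2\log_2n$ times.

Thus, with probability at least $1-0.01-0.1-0.02-0.02>3/4$, we have
\[J_\lambda\ge n-2-n/4-(1+2\log_2n)\ge n/2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=1/(3C)$ and $\varepsilon=\kappa n\sqrt\delta$. Suppose that, for all types, beliefs, and profiles, some choice of cautious equilibria has expected loss below $\varepsilon$. With known costs summing to $1-g$, a cautious equilibrium cannot trade when $\sum_i\up{c_i}>1$, and it then loses at least $g$. So \eqref{eq:test} holds.

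In the instance of Lemma~\ref{lem:greedy}, the optimal welfare at the all-high profile is at least $1/2$ for small $\delta$. Averaging over $\ell$ gives $\Pr[\text{not }\mathcal E]\le2\varepsilon\le1/4$. By Lemma~\ref{lem:many}, with probability at least $1/2$ both $\mathcal E$ and $J_\lambda\ge n/C$ hold, where $\lambda=C\varepsilon/n$. Lemma~\ref{lem:cells} now gives
\[2\varepsilon\ \ge\ \frac\delta\lambda\cdot\frac n{2C}\ =\ \frac{n^2\delta}{2C^2\varepsilon}.\]
So $\varepsilon\ge n\sqrt\delta/(2C)$, a contradiction.
\end{proof}

\section{Conclusion and Future Directions}

Exact knowledge of costs is not needed for best and final offers to be nearly efficient. On a fine price grid small errors can compound severely, but a coarse random grid limits the loss to $O(n\sqrt\delta)$, and for small $\delta$ no BAFO auction does better against arbitrary beliefs.

The beliefs in Theorem~\ref{thm:lower} do not come from a common prior. With independent priors, we have determined the exponent of the unmodified Name-Your-BAFO auction, but not that of the best BAFO auction. Theorem~\ref{thm:main} still applies there, and we do not know whether some choice of price sets achieves a loss linear in $\delta$. It would also be interesting to know whether the square root can be avoided by letting sellers commit to price floors that are not yet final.

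\begin{thebibliography}{9}

\bibitem{AFHKT} P.~Aghion, D.~Fudenberg, R.~Holden, T.~Kunimoto, and O.~Tercieux. Subgame-perfect implementation under information perturbations. \emph{Quarterly Journal of Economics}, 127(4):1843--1881, 2012.

\bibitem{BNP} M.~Babaioff, N.~Nisan, and R.~Paes Leme. Price competition in online combinatorial markets. In \emph{WWW}, 2014. arXiv:1401.1559.

\bibitem{BM} D.~Bergemann and S.~Morris. Robust mechanism design. \emph{Econometrica}, 73(6):1771--1813, 2005.

\bibitem{BW} B.~D. Bernheim and M.~D. Whinston. Menu auctions, resource allocation, and economic influence. \emph{Quarterly Journal of Economics}, 101(1):1--31, 1986.

\bibitem{GMP} V.~Gkatzelis, R.~P. McAfee, and R.~Paes Leme. Procurement auctions with best and final offers. arXiv:2503.10910, 2025.

\bibitem{GH} A.~V. Goldberg and J.~D. Hartline. Competitiveness via consensus. In \emph{SODA}, 2003.

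\bibitem{Hin} T.~Hinnosaar. Price setting on a network. arXiv:1904.06757, 2019.

\bibitem{PC} S.~Palazzotto and A.~Cristi. At what cost? (In)efficiency in first-price procurement auctions. arXiv:2611.03386, 2026.

\bibitem{PR} A.~Prat and A.~Rustichini. Sequential common agency. Discussion paper, Tilburg University, 1998.

\end{thebibliography}

\end{document}
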